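\documentclass[12pt]{amsart}
\usepackage[text={440pt,575pt},headheight=9pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathptmx}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ab}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\db}{\bm d}
\newcommand{\eb}{\bm e}
\newcommand{\fb}{\bm f}
\newcommand{\gb}{\bm g}
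\newcommand{\hb}{\bm h}
\newcommand{\ib}{\bm i}
\newcommand{\kb}{\bm k}
\newcommand{\lb}{\bm\ell}
\newcommand{\pb}{\bm p}
\newcommand{\ub}{\bm u}
\newcommand{\vb}{\bm v}
\newcommand{\wb}{\bm w}
\newcommand{\xb}{\bm x}
\newcommand{\yb}{\bm y}
\newcommand{\zb}{\bm z}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\mn}{mn}

\title[Gordan's lemma and Markov bases for tensors]{Gordan's lemma and Markov bases for tensors\\ up to symmetry and a bounded shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordan's lemma holds up to symmetry for cones of sequences. For tensors of order $d\ge2$, neither Hilbert bases nor Markov bases need be finite up to symmetry. We prove that a bounded shift restores both finiteness properties, for every $d$ and arbitrary generators. Let $C_n$ be the cone generated by the $\Sym(n)$-orbits of a fixed finite set of integer tensors, and let $\bb_n$ be $n^d$ times the sum of the barycenters of these orbits. There is a constant $\lambda$ such that every lattice point of $\lambda\bb_n+C_n$ is a sum of lattice points of $C_n$ from finitely many orbits, chosen independently of $n$. The order of this shift is optimal. Moreover, any two factorizations of an element are connected by moves of bounded degree after adding a fixed multiset of generators that covers each $d$-set of indices boundedly often. We give applications to contingency tables and a short deterministic proof of the existence of designs of bounded index.
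\end{abstract}
\maketitle

\section{Introduction}

Two finiteness theorems govern the lattice points of a rational polyhedral cone. By Gordan's lemma, finitely many of them generate all the others. By Hilbert's basis theorem, finitely many moves, called a Markov basis, connect all ways of writing a point as a sum of given generators; see \cite{BG,DS}. In applications one usually meets a chain of cones $C_n$, each invariant under the symmetric group $\Sym(n)$, and one wants both theorems to hold uniformly in $n$.

The study of such chains was begun by Kahle, Le and R\"omer \cite{KLR}, and the extension of polyhedral geometry to them was proposed in \cite[Problem 1.1]{LR21}. For cones in $\RR^n$, Gordan's lemma up to symmetry was proved by Le and R\"omer \cite{LR21} in the nonnegative case and by Le \cite{Le} in general; see \cite{LRV} for the duality theory of the corresponding monoids. On the side of relations, invariant lattices of matrices with a fixed number of rows have finite equivariant Graver bases, and hence finite equivariant Markov bases \cite{LR24}.

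All these results concern a single unbounded index. Margins of multiway tables, graphs and hypergraphs have several: they are tensors indexed by $[n]^d\times[c]$, as in \cite{LR24}. For $d\ge2$, invariant lattices are still finitely generated up to symmetry \cite{HM,CEFN,LR24}, but the theorems involving positivity fail. De Loera and Onn showed that line sums of three-way tables encode all integer programs \cite{DO1} and have arbitrarily complicated Markov bases \cite{DO2}. Proposition \ref{p:sharp} below gives a cone whose lattice points are not generated by finitely many orbits. This leaves the following question.

\begin{problem}
\label{pb:main}
Which forms of Gordan's lemma and of the finiteness of Markov bases hold, uniformly in $n$, for all symmetric cones and monoids of tensors?
\end{problem}

We show that both theorems hold after a bounded shift. Let $G$ be any finite set of integer tensors of order $d$. Let $C_n$, $M_n$ and $L_n$ be the cone, monoid and lattice generated by $\Sym(n)(G)$, and put
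\begin{equation}
\label{e:bn}
\bb_n=\bb_n(G)=\frac{n^d}{n!}\sum_{\gb\in G}\ \sum_{\sigma\in\Sym(n)}\sigma(\gb).
\end{equation}
With this scaling, the entries of $\bb_n$ at positions with $d$ distinct indices are bounded independently of $n$. We prove, with constants $\lambda$ that do not depend on $n$:
\begin{itemize}
\item
\emph{Gordan's lemma for tensors}: a fixed finite set of lattice points of the cone generates, up to symmetry, all lattice points of $\lambda\bb_n+C_n$ (Theorem \ref{t:Gordan}). The constant $\lambda$ cannot be taken arbitrarily small (Proposition \ref{p:sharp}).
\item
\emph{A uniform conductor}: $(\lambda\bb_n+C_n)\cap L_n\subseteq M_n$ (Theorem \ref{t:monoid}(i)).
\item
\emph{A uniform Markov basis}: there is a multiset $\wb_n$ of generators, covering each $d$-subset of $[n]$ boundedly often, such that any two factorizations of an element of $M_n$ are connected by moves of norm at most $\lambda$ once $\wb_n$ is added to both (Theorem \ref{t:monoid}(ii)).
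\end{itemize}
The generators may have entries of both signs. The points to be decomposed need not be bounded or quasirandom.

The size of the shift is the essential point. In a fixed dimension some shift always works; the least multiple of the sum of the generators that does is the diagonal Frobenius number of Aliev and Henk \cite{AH}. If the generators involve $r$ indices, straightforward rounding gives a shift of order $n^{r-d}\bb_n$. When $G$ consists of a complete $d$-uniform hypergraph, this corresponds to Wilson's theorem \cite{Wi} that designs exist if their index is large in terms of $n$. A shift of order $\bb_n$ gives designs of bounded index.

The closest earlier work is therefore Keevash's proof of the existence of designs \cite{Ke1} (see also \cite{GKLO,DP}) and its extension to vector-valued decompositions \cite{Ke2}. The latter assumes a linear independence property of the generators, together with regularity and extendability of the vector to be decomposed. Where it applies it is sharper than our result, since it reaches index one. We need none of these hypotheses and do not use these theorems. For Markov bases, it has been proposed to let all cells of a table become slightly negative (see \cite{YB,ADP}), and badly chosen sets of relaxed cells are known not to suffice \cite{ADP}. Our result relaxes only $O(n^d)$ of the $n^r$ cells.

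The proof combines several known ideas. We round by the method of Beck and Fiala \cite{BF}. As in the absorption method, the rounding error is removed using a reserve of generators fixed in advance. The reserve is built around a linear code, following Keevash's algebraic template \cite{Ke1}, and it serves all errors at once, like the omni-absorbers of Delcourt and Postle \cite{DP}. The new step is to transport the error through products of grids, using dyadic flows in the spirit of \cite{AKT}. These flows factor through an operator to which Beck--Fiala rounding applies, so the error can be chosen to be absorbable with bounded multiplicities.

Section \ref{s:prelim} fixes notation, and Section \ref{s:rounding} contains two rounding lemmas. The reserve is constructed in Section \ref{s:absorber}. The main theorems and their sharpness are proved in Section \ref{s:Gordan}. Section \ref{s:applications} treats contingency tables and designs, and Section \ref{s:problems} lists two open problems.

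\section{Symmetric cones and monoids of tensors}
\label{s:prelim}

We write $\eb_j$ for standard basis vectors and $\one_A$ for the indicator vector of a set $A$. The \emph{norm} $\|\ub\|$ is the $\ell_1$-norm, and $\|\ub\|_\infty$ is the maximum norm. Inequalities between vectors are entrywise. A \emph{path} is a finite sequence of integer vectors, and its \emph{steps} are the differences of consecutive terms.

\subsection{Tensors}
Fix $c,d\ge1$ and put $I_n=[n]^d\times[c]$. An injection $\sigma\colon[n]\to[n']$ induces a linear map $\RR^{I_n}\to\RR^{I_{n'}}$ by
\[
\sigma(\eb_{(i_1,\dots,i_d),j})=\eb_{(\sigma(i_1),\dots,\sigma(i_d)),j}.
\]
In particular, $\Sym(n)$ acts on $\RR^{I_n}$, and $\RR^{I_n}\subseteq\RR^{I_{n+1}}$. The case $c=d=1$ is the setting of \cite{Le}. The \emph{width} of a tensor is the number of elements of $\NN$ that occur among the first $d$ indices of its nonzero entries.

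Let $G\subseteq\ZZ^{I_r}$ be a nonempty finite set. Enlarging $r$, we always assume $r\ge d$. For $n\ge r$ put
\[
C_n=\cone(\Sym(n)(G)),\qquad M_n=\mn(\Sym(n)(G)),\qquad L_n=\ZZ M_n,
\]
where $\cone$ and $\mn$ denote the sets of nonnegative real and nonnegative integer combinations. The point $\bb_n\in C_n$ is defined by \eqref{e:bn}.

\subsection{Blocks and marginals}
Let $X_n\subseteq[n]^r$ be the set of tuples with distinct entries. Its elements are called \emph{blocks}. For the sake of contingency tables, we also allow $X_n=[n]^r$ in this subsection, in Section \ref{s:absorber} and in Theorem \ref{t:universal}.

For $\ub\in\RR^{X_n}$ and $S\subseteq[r]$, the \emph{marginal} $\ub_S\in\RR^{[n]^S}$ has entry $\sum_{x:\,x_S=y}u_x$ at $y$. We write $\ub\equiv\vb$ if $\ub_S=\vb_S$ whenever $|S|\le d$. Note that
\begin{equation}
\label{e:zero}
\vb_1\otimes\dots\otimes\vb_r\equiv0
\quad\text{if more than $d$ factors have coordinate sum zero.}
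\end{equation}
A vector $\wb\in\ZZ_{\ge0}^{X_n}$ is a \emph{$\lambda$-packing} if $\|\wb_S\|_\infty\le\lambda$ whenever $|S|=d$. In that case $\|\wb_S\|_\infty\le\lambda n^{d-|S|}$ whenever $|S|\le d$; in particular, $\|\wb\|\le\lambda n^d$. For a finite set $G$, these notions are applied to vectors in $\RR^{G\times X_n}$ separately for each element of $G$.

\subsection{Factorizations}
A block with distinct entries is an injection $[r]\to[n]$. So we have a linear map
\[
\varphi_n\colon\RR^{G\times X_n}\to\RR^{I_n},\qquad \eb_{\gb,x}\mapsto x(\gb).
\]
It sends the nonnegative, the integer and the nonnegative integer vectors onto $C_n$, $L_n$ and $M_n$, respectively. A \emph{factorization} of $\ab\in M_n$ is a nonnegative integer vector in $\varphi_n^{-1}(\ab)$. Let $K_n$ be the lattice of integer vectors in $\ker\varphi_n$, so that $\ker\varphi_n=\RR K_n$.

We use the following special case of the Noetherianity of FI-modules over $\ZZ$, due to Church, Ellenberg, Farb and Nagpal \cite[Theorem A]{CEFN}.

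\begin{theorem}
\label{t:CEFN}
Let $Y_n=I_n$ for all $n$, or $Y_n=G\times X_n$ for all $n$. Let $N_n\subseteq\ZZ^{Y_n}$, $n\ge r$, be subgroups such that every injection $[n]\to[n']$ maps $N_n$ into $N_{n'}$. Then there is $p\ge r$ such that $\Sym(n)(N_p)$ generates $N_n$ for all $n\ge p$.
\end{theorem}

\begin{lemma}
\label{l:kernel}
If $\ub\equiv0$, then $\varphi_n(\ub)=0$. Moreover, there is $t\ge1$ such that every $K_n$ is generated by vectors of norm at most $t$.
\end{lemma}

\begin{proof}
For $(\ib,j)\in I_r$, the tensor $x(\eb_{\ib,j})$ depends on at most $d$ entries of $x$. This gives the first claim. For the second, apply Theorem \ref{t:CEFN} to the $K_n$, and let $t$ bound the norms of finite generating sets of $K_r,\dots,K_p$.
\end{proof}

\section{Rounding points and paths}
\label{s:rounding}

In this section, $B$ is a real matrix whose columns, indexed by a finite set $J$, have norm at most $t$, where $t>0$. Its rows are denoted by $B_i$.

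Subdivide $\RR^J$ into unit cubes with integer vertices, and call the closed faces of these cubes \emph{faces}. Let $Q$ be a face of dimension $k\ge1$, and let $J(Q)$ be the set of coordinates that vary on $Q$. A row $B_i$ is \emph{heavy} for $Q$ if $\sum_{j\in J(Q)}|B_{ij}|>2t$, and \emph{light} otherwise. A light row varies by at most $2t$ on $Q$. There are fewer than $k/2$ heavy rows. Hence the space
\[
D_Q=\{\vb\in\RR^{J(Q)}\mid B_i\vb=0\text{ for all heavy rows }B_i\}
\]
has dimension greater than $k/2$. The first lemma is the theorem of Beck and Fiala \cite{BF}, with a weaker constant.

\begin{lemma}
\label{l:BF}
For every $\xb\in\RR^J$ there is $\yb\in\ZZ^J$ such that $y_j\in\{\lfloor x_j\rfloor,\lceil x_j\rceil\}$ for all $j$ and $\|B(\yb-\xb)\|_\infty\le2t$.
\end{lemma}

\begin{proof}
Start at $\xb$. As long as the smallest face $Q$ containing the current point is not a vertex, move in a direction from $D_Q$ to the boundary of $Q$. The value of a row does not change while the row is heavy, and it changes by at most $2t$ in total afterwards.
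\end{proof}

For Markov bases we need to round a whole segment. We do this by pushing it into skeleta of smaller and smaller dimension, much as in the Federer--Fleming deformation theorem.

\begin{lemma}
\label{l:path}
Any $\ub,\vb\in\ZZ^J$ are joined by a path with steps $\pm\eb_j$ that lies in the smallest coordinate box containing $\ub$ and $\vb$, such that for each of its terms $\yb$ there is $\xb$ on the segment $[\ub,\vb]$ with $\|B(\yb-\xb)\|_\infty\le2t$.
\end{lemma}

\begin{proof}
We only consider faces contained in the box. For a face $Q$, let $\Omega_Q$ be the compact set of all $(\xb,\yb)\in[\ub,\vb]\times Q$ such that each row satisfies
\[
B_i\yb=B_i\xb\qquad\text{or}\qquad\max_{\yb'\in Q}|B_i(\yb'-\xb)|\le2t.
\]
For a light row, the first alternative implies the second. So for $(\xb,\yb)\in\Omega_Q$ we have:
\begin{enumerate}
\item $(\xb,\yb)\in\Omega_{Q'}$ for every face $Q'\subseteq Q$ containing $\yb$;
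\item $(\xb,\yb')\in\Omega_Q$ for every $\yb'\in Q\cap(\yb+D_Q)$.
\end{enumerate}
Let $\Omega_k$ be the union of the $\Omega_Q$ with $\dim Q\le k$. We claim that for $k\ge2$, every partition of $\Omega_{k-1}$ into two compact sets $A,A'$ extends to such a partition of $\Omega_k$.

Let $\dim Q=k$ and $(\xb,\yb)\in\Omega_Q$. The set $Z=\partial Q\cap(\yb+D_Q)$ is nonempty and connected. Indeed, if the polytope $Q\cap(\yb+D_Q)$ misses the relative interior of $Q$, then it equals $Z$. Otherwise it has dimension $\dim D_Q\ge2$, and $Z$ is its relative boundary. By (i) and (ii), $\{\xb\}\times Z$ lies in $\Omega_{k-1}$, and hence in exactly one of $A,A'$. Put $(\xb,\yb)$ into $A_Q$ or $A'_Q$ accordingly. The set $A_Q$ is a projection of the compact set
\[
\{(\xb,\yb,\yb')\mid(\xb,\yb)\in\Omega_Q,\ (\xb,\yb')\in A,\ \yb'\in\partial Q,\ \yb'-\yb\in D_Q\},
\]
so it is compact, and so is $A'_Q$. If $\yb\in\partial Q$, then $\yb\in Z$, so the new assignment of $(\xb,\yb)$ agrees with the old one. Since $Q$ meets the other faces of dimension at most $k$ only in $\partial Q$, the sets $A\cup\bigcup_QA_Q$ and $A'\cup\bigcup_QA'_Q$ are disjoint. This proves the claim.

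Consider the graph that is the union of all vertices and edges $Q$ with $\Omega_Q\ne\emptyset$. It contains $\ub$ and $\vb$. All rows are light for an edge, so all vertices of this graph satisfy the required inequality. If $\ub$ and $\vb$ were in different components, then $\Omega_1$ would have a partition into two compact sets separating $(\ub,\ub)$ from $(\vb,\vb)$. By the claim, so would $\Omega_{|J|}$. This is impossible, because $\Omega_{|J|}$ contains the connected set $\{(\xb,\xb)\mid\xb\in[\ub,\vb]\}$.
\end{proof}

\section{An absorbing set of blocks}
\label{s:absorber}

We now construct the reserve. In this section, constants implied by $O(\cdot)$ depend only on $r$.

\begin{definition}
Let $W\subseteq X_n$. A vector $\vb\in\ZZ^{X_n}$ is \emph{$\kappa$-small} if $\vb=\vb'+\vb''$ for integer vectors such that $\vb'$ is supported on $W$, $\|\vb'\|_\infty\le\kappa$, and $\|\vb''\|\le\kappa$. It is \emph{$\kappa$-contractible} if it is joined to $0$ by a path of $\kappa$-small vectors, all of whose steps have norm at most $\kappa$ and are $\equiv0$.
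\end{definition}

A contractible vector is $\equiv0$. The following \emph{concatenation rule} is immediate: if $0=\vb_0,\vb_1,\dots,\vb_N$ are $\kappa$-small and each $\vb_i-\vb_{i-1}$ is $\kappa'$-contractible, then $\vb_N$ is $(\kappa+\kappa')$-contractible, however large $N$ is. In particular, a signed sum of $O(1)$ vectors that are $O(1)$-contractible is $O(1)$-contractible.

\begin{proposition}
\label{p:absorber}
Let $n\ge3r4^r$. There exist a set $W\subseteq X_n$, a matrix $B$ with columns indexed by $X_n$, a finite set $F$, homomorphisms
\[
\Pi\colon\ZZ^{X_n}\to\ZZ^F,\qquad R\colon\ZZ^F\to\ZZ^W\subseteq\ZZ^{X_n},
\]
and a set $\Sc\subseteq\ZZ^F$ of vectors of norm $4$, with the following properties.
\begin{enumerate}
\item $\one_W$ is an $O(1)$-packing. For all $x\in X_n$ and $\fb\in\ZZ^F$,
\[
\|B\eb_x\|=O(1),\qquad\|\Pi\eb_x\|_\infty\le1,\qquad\|R\fb\|_\infty=O(\|\fb\|_\infty).
\]
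\item For each $\ub\in\ZZ^{X_n}$ there is $\fb\in\Pi\ub+\ZZ\Sc$ with $\|\fb\|_\infty=O(\|B\ub\|_\infty+1)$.
\item The vectors $\eb_x-R\Pi\eb_x$ for $x\in X_n$, and $R\bm\sigma$ for $\bm\sigma\in\Sc$, are $O(1)$-contractible. In particular, $R\fb\equiv\ub$ for all $\fb\in\Pi\ub+\ZZ\Sc$.
\item For each $x\in X_n$ there is an integer vector $\bm\tau_x\equiv0$ of norm $O(1)$ with $\bm\tau_x\ge\eb_x-\one_W$.
\end{enumerate}
\end{proposition}

By (i)--(iii), an integer vector $\ub$ with $B\ub$ bounded has the same marginals as a bounded integer vector supported on $W$. This is all that Gordan's lemma requires. Contractibility and (iv) are needed for Markov bases.

\subsection{Cubes and cells}
Split $[n]$ into $2r$ parts whose sizes differ by at most one, and call a union of $r$ parts a \emph{region}. The entries of any block lie in some region. So we can partition $X_n$ into $\binom{2r}{r}$ sets $X^P\subseteq P^r$, one for each region $P$. We carry out the construction for one region $P$, and combine the regions at the end.

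We have $n-|P|\ge n/2-r\ge n/3$. Put $q=4^r$ and $V=\FF_q^k$, where $k\ge1$ is maximal with $rq^k\le n/3$. Then $n=O(|V|)$. Fix injections $\iota_1,\dots,\iota_r\colon V\to[n]\setminus P$ with disjoint images, and a map $\pi\colon P\to V$ with fibers of size $O(1)$. Let $\bar V=V\sqcup P$, and extend $\pi$ by the identity on $V$.

Identify $V$, by an arbitrary bijection, with the vertex set of the $2^{rk}\times2^{rk}$ grid graph. Let $\Gamma$ be the graph on $\bar V$ obtained by adding a \emph{pendant edge} from $\pi(p)$ to $p$ for each $p\in P$. Its degrees are $O(1)$. Choose a root $o\in V$ and a spanning tree of $\Gamma$. Orient all edges so that the tree edges point away from $o$. The tail of every edge then lies in $V$. Let $E$ be the set of edges. Put $\partial\varepsilon=\eb_{v'}-\eb_v$ for an edge $\varepsilon$ from $v$ to $v'$, and $\partial v=\eb_v$ for a vertex $v$.

We embed $\bar V^r$ in $[n]^r$ by applying $\iota_s$ to the $s$-th entry whenever this entry lies in $V$. A tuple in $\bar V^r$ has distinct entries in $[n]$ exactly when it repeats no element of $P$.

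A \emph{cube} is a tuple $\eta\in(E\sqcup\bar V)^r$ such that
\[
[\eta]=\partial\eta_1\otimes\dots\otimes\partial\eta_r
\]
is supported on $X_n$. If $X_n=[n]^r$, this is no restriction. Otherwise it means that no element of $P$ occurs in two entries, either as a vertex or as the head of a pendant edge. The \emph{dimension} of $\eta$ is the number of its entries that are edges. We have $\|[\eta]\|\le2^r$, and $[\eta]\equiv0$ if $\dim\eta>d$, by \eqref{e:zero}. Blocks in $X^P$ are cubes of dimension zero.

A \emph{cell} is a cube whose vertex entries all equal $o$. Let $F$ be the set of cells. For a cube $\eta$, let $F(\eta)$ be the set of tuples obtained by replacing each vertex entry $v$ either by $o$ or by an edge of the tree path from $o$ to $v$. These tuples are cells, since the only pendant edge on that path, if there is one, ends at $v$.

\begin{lemma}
\label{l:telescope}
For every cube $\eta$ we have $[\eta]=\sum_{\delta\in F(\eta)}[\delta]$. The set $F(\eta)$ can be ordered so that all partial sums of this sum have norm at most $r2^r$.
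\end{lemma}

\begin{proof}
List the choices for a vertex entry $v$ in the following order: first $o$, then the edges along the path to $v$. The sum of $\partial$ over the choices that precede an edge is the basis vector of its tail, and the sum over all choices is $\eb_v$. This proves the identity.

Order $F(\eta)$ lexicographically. Group the cells preceding $\delta$ according to the first position $s$ at which they differ from $\delta$. A nonempty group contributes
\[
[(\delta_1,\dots,\delta_{s-1},\operatorname{tail}(\delta_s),\eta_{s+1},\dots,\eta_r)],
\]
which has norm at most $2^r$.
\end{proof}

For $x\in X^P$ define $\Pi\eb_x=\one_{F(x)}$. With $\bar E=E\sqcup\{o\}$, this is
\[
\Pi\eb_x=\pb(x_1)\otimes\dots\otimes\pb(x_r)\in(\ZZ^{\bar E})^{\otimes r},
\]
where $\pb(v)$ is the indicator vector of $o$ and of the edges of the tree path to $v$.

A \emph{square} is the signed sum of the four edges around a unit square of the grid; it lies in the kernel of $\partial$. Let $\Sc$ be the set of all tensor products, supported on $F$, of one square and $r-1$ basis vectors of $\ZZ^{\bar E}$, in any order. Each $\bm\sigma\in\Sc$ has norm $4$ and satisfies $\sum_\gamma\sigma_\gamma[\gamma]=0$.

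\subsection{Flows in the grid}
The paths $\pb(v)$ are long. The next lemma replaces them by real flows that factor through two bounded maps.

\begin{lemma}
\label{l:flow}
There are a finite set $Z$, a matrix $\alpha\colon\RR^P\to\RR^Z$ with columns of norm at most $9$, and a matrix $\beta\colon\RR^Z\to\RR^{\bar E}$ with rows of norm at most $14$, such that $\beta\alpha\eb_p-\pb(p)$ is a real combination of squares for every $p\in P$.
\end{lemma}

\begin{proof}
Consider the standard dyadic subgrids $Q$ of $V$. Write $2^{j(Q)}$ for the number of vertices on a side of $Q$, and $\bm\mu_Q$ for the uniform probability vector on $Q$. If $Q\ne V$, let $Q^+$ be its parent, which has four children.

Let $Q'$ be a child of $Q^+$, and put $j=j(Q)$. Translate $Q'$ onto $Q$, first horizontally and then vertically. Each edge is crossed by at most $2^j$ points, each of mass $4^{-j}$. So $\bm\mu_Q-\bm\mu_{Q'}$ is the image under $\partial$ of a vector of maximum norm at most $2^{-j}$. Averaging over the four children, we obtain $\fb_Q\in\RR^E$, supported on the edges inside $Q^+$, with
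\[
\partial\fb_Q=\bm\mu_Q-\bm\mu_{Q^+},\qquad\|\fb_Q\|_\infty\le2^{-j(Q)}.
\]

Let $Z$ consist of $o$, the elements of $P$, and the dyadic subgrids $Q\ne V$. Define
\[
\alpha\eb_p=\eb_o+\eb_p+\sum_{Q\ni\pi(p)}2^{-j(Q)/2}\eb_Q-\sum_{Q\ni o}2^{-j(Q)/2}\eb_Q.
\]
Let $\beta\eb_o=\eb_o$, let $\beta\eb_p$ be the basis vector of the pendant edge at $p$, and let $\beta\eb_Q=2^{j(Q)/2}\fb_Q$. For each $j$, a vertex lies in one $Q$ with $j(Q)=j$, and an edge lies in the support of at most four of the corresponding $\fb_Q$. Since $\sum_{j\ge0}2^{-j/2}<3.5$, both norm bounds follow. By telescoping,
\[
\partial\beta\alpha\eb_p=\eb_o+(\eb_p-\eb_{\pi(p)})+(\eb_{\pi(p)}-\bm\mu_V)-(\eb_o-\bm\mu_V)=\eb_p=\partial\pb(p).
\]
So $\beta\alpha\eb_p-\pb(p)$ is a cycle supported on grid edges, and the squares span the cycle space of the grid.
\end{proof}

Let $B$ be the restriction of $\alpha^{\otimes r}$ to $\RR^{X^P}$. Its columns have norm at most $9^r$.

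\begin{lemma}
\label{l:bounded-chain}
For every $\ub\in\ZZ^{X^P}$ there is $\fb\in\Pi\ub+\ZZ\Sc$ with $\|\fb\|_\infty\le14^r\|B\ub\|_\infty+8$.
\end{lemma}

\begin{proof}
For $x\in X^P$, write $\beta\alpha\eb_{x_s}=\pb(x_s)+\bm\zeta_s$, where $\bm\zeta_s$ is a combination of squares, and expand the tensor product over $s$. One term is $\Pi\eb_x$. All other terms lie in $\RR\Sc$, because they have a factor $\bm\zeta_s$, and the only pendant edge that occurs in position $s$ is the one at $x_s$. Hence $\beta^{\otimes r}B\ub-\Pi\ub$ is a real combination of elements of $\Sc$.

Round its coefficients by Lemma \ref{l:BF}, applied with $t=4$ to the matrix whose columns are the elements of $\Sc$. This gives $\fb\in\Pi\ub+\ZZ\Sc$ with $\|\fb-\beta^{\otimes r}B\ub\|_\infty\le8$. Finally, the rows of $\beta^{\otimes r}$ have norm at most $14^r$.
\end{proof}

\subsection{The reserve}
The vectors $[\gamma]$ for $\gamma\in F$ overlap heavily at the root $o$. We spread them out using a Reed--Solomon code. Choose distinct $\xi_1,\dots,\xi_r\in\FF_q$, and let $\Ac\subseteq V^r$ consist of the tuples $(f(\xi_1),\dots,f(\xi_r))$, where $f$ is a polynomial of degree less than $d$ with coefficients in $V$. By interpolation, for every subspace $U\subseteq V$,
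\begin{equation}
\label{e:code}
\text{the projection of $\Ac\cap U^r$ to any $d$ coordinates is a bijection onto $U^d$.}
\end{equation}
Let $W$ be the set of blocks $y\in\bar V^r\cap X_n$ for which there is $a\in\Ac$ such that, for every $s$, the vertex $\pi(y_s)$ is equal or adjacent to $a_s$ in the grid. Given $d$ entries of $y$, there are at most $5^d$ choices for $a$, by \eqref{e:code}, and hence $O(1)$ choices for $y$. So $\one_W$ is an $O(1)$-packing.

Let $\gamma$ be a cell of dimension at most $d$. By \eqref{e:code}, we can choose $a\in\Ac$ such that $a_s$ is the tail of $\gamma_s$ whenever $\gamma_s$ is an edge. Let $\hat\gamma$ be the cube obtained by replacing each vertex entry $\gamma_s=o$ by $a_s$. Then $[\hat\gamma]$ is supported on $W$. Moreover, $F(\hat\gamma)$ consists of $\gamma$ and a set $F'(\gamma)$ of cells of larger dimension. Define $R\colon\ZZ^F\to\ZZ^W$ by descending induction on the dimension:
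\[
R\eb_\gamma=
\begin{cases}
0&\text{if }\dim\gamma>d,\\
[\hat\gamma]-\sum_{\delta\in F'(\gamma)}R\eb_\delta&\text{if }\dim\gamma\le d.
\end{cases}
\]

\begin{lemma}
\label{l:R}
We have $\|R\fb\|_\infty=O(\|\fb\|_\infty)$ for all $\fb\in\ZZ^F$.
\end{lemma}

\begin{proof}
It suffices to treat vectors supported on cells of a single dimension $j$. We use descending induction on $j$, the case $j>d$ being trivial. For $j\le d$ we have
\[
R\fb=\sum_\gamma f_\gamma[\hat\gamma]-R\fb',\qquad\text{where }\ \fb'=\sum_\gamma f_\gamma\one_{F'(\gamma)}.
\]
If a block $y$ occurs in $[\hat\gamma]$, then each $\gamma_s$ is $o$ or an edge incident with $y_s$. So $y$ occurs for only $O(1)$ cells $\gamma$. If $\delta\in F'(\gamma)$, then $\gamma$ arises from $\delta$ by replacing some entries by $o$. So $\|\fb'\|_\infty\le2^r\|\fb\|_\infty$. As $\fb'$ is supported in dimensions greater than $j$, the induction hypothesis applies to its components.
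\end{proof}

\begin{lemma}
\label{l:contract}
The vectors $\eb_x-R\Pi\eb_x$ for $x\in X^P$, and $R\bm\sigma$ for $\bm\sigma\in\Sc$, are $O(1)$-contractible.
\end{lemma}

\begin{proof}
For $\gamma\in F$ put $\db_\gamma=[\gamma]-R\eb_\gamma$. Let $\eta$ be a cube, and let $T$ be an initial segment of $F(\eta)$ in the order of Lemma \ref{l:telescope}. By that lemma and Lemma \ref{l:R}, the vector
\begin{equation}
\label{e:partial}
\sum_{\delta\in T}\db_\delta=\sum_{\delta\in T}[\delta]-R\one_T
\end{equation}
is $O(1)$-small. It remains so if one term is omitted.

We show by descending induction on $\dim\gamma$ that $\db_\gamma$ is $O(1)$-contractible. If $\dim\gamma>d$, then $\db_\gamma=[\gamma]\equiv0$ is reached in one step. Otherwise, Lemma \ref{l:telescope} for $\hat\gamma$ and the definition of $R$ give
\[
\db_\gamma=-\sum_{\delta\in F'(\gamma)}\db_\delta.
\]
The partial sums are $O(1)$-small by \eqref{e:partial}, and the terms are $O(1)$-contractible by induction. So the concatenation rule applies. The induction has at most $d+1$ stages, so the constants stay bounded.

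In the same way, $\eb_x-R\Pi\eb_x=\sum_{\delta\in F(x)}\db_\delta$ is $O(1)$-contractible. Finally, $R\bm\sigma=-\sum_\gamma\sigma_\gamma\db_\gamma$ is a signed sum of four vectors $\db_\gamma$.
\end{proof}

\begin{lemma}
\label{l:borrow}
For every $x\in X^P$ there is an integer vector $\bm\tau_x\equiv0$ of norm $O(1)$ with $\bm\tau_x\ge\eb_x-\one_W$.
\end{lemma}

\begin{proof}
Put $z=(\pi(x_1),\dots,\pi(x_r))$, and let $U\subseteq V$ be the span of its entries. Then $|U|\le q^r$. For $a\in U^r$, let $\psi(a)$ have $s$-th entry $x_s$ if $a_s=z_s$, and $a_s$ otherwise. The map $\psi\colon U^r\to X_n$ is injective and acts coordinatewise. It sends $z$ to $x$, and it sends $\Ac\cap U^r$ into $W$. Define
\[
\bm\tau_x=\sum_{a\in\Ac\cap U^r}\big(\eb_{\psi(a+z)}-\eb_{\psi(a)}\big).
\]
By \eqref{e:code}, both $\Ac\cap U^r$ and its translate by $z$ project bijectively to any $d$ coordinates. Hence $\bm\tau_x\equiv0$ and $\|\bm\tau_x\|\le2q^{rd}$. The positive terms include $\eb_x$, and the negative terms are distinct elements of $W$.
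\end{proof}

\begin{proof}[Proof of Proposition \ref{p:absorber}]
Carry out the construction for each of the $\binom{2r}{r}$ regions. Let $W$ be the union of the resulting reserves, and take the disjoint unions of the sets $F$ and of the sets $\Sc$. Let $B$ and $\Pi$ be the direct sums of the corresponding maps, and let $R$ be the sum of the maps $R$. Property (i) follows from the definitions and Lemma \ref{l:R}. Properties (ii), (iii) and (iv) follow from Lemmas \ref{l:bounded-chain}, \ref{l:contract} and \ref{l:borrow}, respectively.
\end{proof}

\section{Equivariant Gordan's lemma and Markov bases}
\label{s:Gordan}

We keep the notation of Section \ref{s:prelim}. Our answer to Problem \ref{pb:main} consists of the next two theorems.

\begin{theorem}
\label{t:Gordan}
Let $G\subseteq\ZZ^{I_r}$ be finite. There exist $p\ge r$, $\lambda>0$ and a finite set $H\subseteq C_p\cap\ZZ^{I_p}$ such that
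\[
(\lambda\bb_n+C_n)\cap\ZZ^{I_n}\subseteq\mn(\Sym(n)(H))\quad\text{for all }n\ge p.
\]
\end{theorem}

\begin{theorem}
\label{t:monoid}
Let $G\subseteq\ZZ^{I_r}$ be finite. There is $\lambda>0$ such that for every $n\ge r$ there is a $\lambda$-packing $\wb_n\in\ZZ_{\ge0}^{G\times X_n}$ with the following properties.
\begin{enumerate}
\item $\varphi_n(\wb_n)+(C_n\cap L_n)\subseteq M_n$ and $\lambda\bb_n-\varphi_n(\wb_n)\in C_n$. In particular,
\[
(\lambda\bb_n+C_n)\cap L_n\subseteq M_n.
\]
\item If $\ub$ and $\vb$ are factorizations of $\ab\in M_n$, then $\ub+\wb_n$ and $\vb+\wb_n$ are joined by a path of factorizations of $\ab+\varphi_n(\wb_n)$ whose steps have norm at most $\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
The steps in (ii) belong to finitely many orbits, independently of $n$. To state the theorem algebraically, let $\mathfrak I_n\subseteq\Bbbk[T_{\gb,x}]$ be the toric ideal of $\varphi_n$ over a field $\Bbbk$. Let $\mathfrak J_n$ be generated by the binomials of the elements of $K_n$ of norm at most $\lambda$. Then
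\[
\mathfrak I_n=\mathfrak J_n:T^{\wb_n},
\]
and the same monomial $T^{\wb_n}$ maps into the conductor of $\Bbbk[M_n]$ in its normalization $\Bbbk[C_n\cap L_n]$. The finiteness theorems for lattices in \cite{HM,LR24} give such an equality only after inverting all the variables.
\end{remark}

\subsection{Proofs of the main theorems}
Both theorems follow from a statement in which symmetry plays no role, and in which the packing does not depend on the lattice.

\begin{theorem}
\label{t:universal}
Let $r\ge d\ge1$ and $t\ge1$ be integers. There is $\lambda=\lambda(r,t)$ such that for every $n\ge r$ and every finite set $G$, there are a $\lambda$-packing $\wb\in\ZZ_{\ge0}^{G\times X_n}$ and a real vector $\wb'\equiv\wb$ with $\|\wb'\|_\infty\le\lambda n^{d-r}$, for which the following holds. Let $K\subseteq\ZZ^{G\times X_n}$ be any lattice that is generated by vectors of norm at most $t$ and contains all integer vectors that are $\equiv0$.
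\begin{enumerate}
\item If $\zb$ is an integer vector and $\zb+\RR K$ contains a nonnegative vector, then so does $\zb+\wb+K$.
\item If $\ub,\vb$ are nonnegative integer vectors with $\vb-\ub\in K$, then $\ub+\wb$ and $\vb+\wb$ are joined by a path of nonnegative vectors whose steps lie in $K$ and have norm at most $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Implied constants now depend on $r$ and $t$. Let $\Kc$ be the set of elements of $K$ of norm at most $t$, and let $A$ be the matrix with these columns. If $n<3r4^r$, take $\wb=\wb'=2t\one$. Then (i) and (ii) follow from Lemmas \ref{l:BF} and \ref{l:path}, applied to $A$.

Now let $n\ge3r4^r$. Take one copy of the data of Proposition \ref{p:absorber} for each element of $G$, and use the same letters for their direct sums. Thus $W\subseteq G\times X_n$, and in the next two steps $x$ denotes an element of $G\times X_n$. We take $\wb=\kappa\one_W$, where the integer $\kappa=O(1)$ is large enough for both steps. Define
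\[
B'\colon(\yb,\bm\nu)\mapsto B(A\bm\nu-\yb),\qquad(\yb,\bm\nu)\in\RR^{G\times X_n}\times\RR^{\Kc}.
\]
The columns of $B'$ have norm $O(1)$.

\smallskip
\emph{Step 1: proof of} (i). Let $\xb=\zb+A\bm\mu\ge0$, with $\bm\mu$ real. Round $(\xb,\bm\mu)$ to an integer point $(\yb,\bm\nu)$ by Lemma \ref{l:BF}, applied to $B'$. Then $\yb\ge0$. The vector $\zb'=\zb+A\bm\nu$ lies in $\zb+K$, and
\[
\|B(\zb'-\yb)\|_\infty=\|B'(\yb-\xb,\bm\nu-\bm\mu)\|_\infty=O(1).
\]
By Proposition \ref{p:absorber}(i)--(iii), there is $\fb$ with $R\fb\equiv\zb'-\yb$ and $\|R\fb\|_\infty=O(1)$. Hence $\yb+R\fb$ lies in $\zb+K$ and is at least $-O(1)\one_W$. Adding $\wb$ makes it nonnegative.

\smallskip
\emph{Step 2: proof of} (ii). Write $\vb-\ub=A\bm\nu$ with $\bm\nu$ integral. The points $(\ub,0)$ and $(\vb,\bm\nu)$ both have image $-B\ub$ under $B'$. Lemma \ref{l:path} joins them by a path $(\yb_i,\bm\nu_i)$, $0\le i\le N$, with unit steps. It satisfies $\yb_i\ge0$, and the vectors $\zb_i=\ub+A\bm\nu_i-\yb_i$ satisfy $\|B\zb_i\|_\infty=O(1)$. Note that $\zb_0=\zb_N=0$. By Proposition \ref{p:absorber}(ii), we can choose
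\[
\fb_i\in\Pi\zb_i+\ZZ\Sc\quad\text{with}\quad\|\fb_i\|_\infty=O(1),\qquad\fb_0=\fb_N=0.
\]
Put $\fb_i'=\fb_i+\Pi(\zb_{i+1}-\zb_i)$. Since $\|\zb_{i+1}-\zb_i\|\le t$, we have $\|\fb_i'\|_\infty=O(1)$. Also $\fb_{i+1}-\fb_i'\in\ZZ\Sc$. Apply Lemma \ref{l:path} to the matrix whose columns are the elements of $\Sc$. It joins $\fb_i'$ to $\fb_{i+1}$ by steps from $\pm\Sc$, through vectors within distance $8$ of the segment $[\fb_i',\fb_{i+1}]$ in the maximum norm.

We thus pass from $(\yb_i,\fb_i)$ to $(\yb_{i+1},\fb_i')$, and then on to $(\yb_{i+1},\fb_{i+1})$, through pairs $(\yb,\fb)$ with $\yb\ge0$ and $\|\fb\|_\infty=O(1)$. The vectors $\yb+R\fb$ form a path from $\ub$ to $\vb$ whose terms are at least $-O(1)\one_W$. Up to sign, each of its steps is one of
\[
\eb_x-R\Pi\eb_x,\qquad R\bm\sigma,\qquad R\Pi\kb=\kb-\sum_xk_x(\eb_x-R\Pi\eb_x),
\]
with $\bm\sigma\in\Sc$ and $\kb\in\Kc$.

By Proposition \ref{p:absorber}(iii), we can refine this path to one whose steps lie in $K$ and have norm $O(1)$, and whose terms differ from terms of the old path by $O(1)$-small vectors. So each term $\pb$ of the new path satisfies
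\[
\pb\ge-O(1)\one_W-\bm s
\]
for some nonnegative integer vector $\bm s$ of norm $O(1)$, and we may take $\bm s=0$ at both ends. Replace $\pb$ by $\pb+\sum_xs_x\bm\tau_x$. By Proposition \ref{p:absorber}(iv), the terms are now at least $-O(1)\one_W$. The ends are unchanged, and the steps still lie in $K$ and have norm $O(1)$. Adding $\wb$ gives (ii).

\smallskip
\emph{Step 3: construction of $\wb'$.} The vector $\wb$ is an $O(1)$-packing, and we may treat each element of $G$ separately. For a block $x$, let $a$ be a tuple with distinct entries, none of which occurs in $x$. Expand
\[
\eb_x=\bigotimes_{s=1}^r\big(\eb_{a_s}+(\eb_{x_s}-\eb_{a_s})\big),
\]
and discard the terms with more than $d$ difference factors, using \eqref{e:zero}. This gives
\[
\eb_x\equiv\sum_{T\subseteq[r],\ |T|\le d}\epsilon_T\,\eb_{(x_T,\,a_{[r]\setminus T})},
\]
where the integers $\epsilon_T$ satisfy $|\epsilon_T|\le2^r$ and do not depend on $x$ or $a$. Average the right-hand side over all $a$, multiply by $w_x$, and sum over $x$. Call the result $\wb'$. Each value of $a_{[r]\setminus T}$ occurs with frequency $O(n^{|T|-r})$. Therefore
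\[
\|\wb'\|_\infty\le\sum_{|T|\le d}O(n^{|T|-r})\,\|\wb_T\|_\infty=O(n^{d-r}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:monoid}]
By Lemma \ref{l:kernel}, Theorem \ref{t:universal} applies to $K=K_n$, with $t$ independent of $n$. Let $\wb_n$ and $\wb_n'$ be the resulting vectors. Part (ii) is then immediate.

An element of $C_n\cap L_n$ has an integer preimage $\zb$ and a nonnegative real preimage under $\varphi_n$. The latter lies in $\zb+\RR K_n$. So Theorem \ref{t:universal}(i) gives $\varphi_n(\wb_n)+(C_n\cap L_n)\subseteq M_n$. Next, $\bb_n=\frac{n^d}{|X_n|}\varphi_n(\one)$ and $|X_n|\le n^r$. Hence
\[
\lambda\bb_n-\varphi_n(\wb_n)=\varphi_n\Big(\frac{\lambda n^d}{|X_n|}\one-\wb_n'\Big)\in C_n.
\]
Finally, if $\ab\in(\lambda\bb_n+C_n)\cap L_n$, then $\ab-\varphi_n(\wb_n)\in C_n\cap L_n$, and so $\ab\in M_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Gordan}]
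Apply Theorem \ref{t:CEFN} to the lattices $N_n=\RR C_n\cap\ZZ^{I_n}$, and let $p$ be the resulting integer. By the classical Gordan's lemma, the monoid $C_p\cap\ZZ^{I_p}$ has a finite generating set $H$. Every element of $N_p$ lies in $C_p$ after adding a large multiple of the sum of $\Sym(p)(G)$, so $\ZZ H=N_p$. Hence for $n\ge p$, the set $\Sym(n)(H)$ generates the cone $C_n$ and the lattice $N_n$. By Theorem \ref{t:monoid} for $H$, there is $\lambda_0$ with
\[
(\lambda_0\bb_n(H)+C_n)\cap N_n\subseteq\mn(\Sym(n)(H))\quad\text{for all }n\ge p.
\]
Write each element of $H$ as a nonnegative combination of $\Sym(p)(G)$, and average over $\Sym(n)$. This gives $\bb_n(H)=\sum_{\gb\in G}\mu_{\gb}\bb_n(\{\gb\})$, with $\mu_{\gb}\ge0$ independent of $n$. For $\lambda\ge\lambda_0\max_{\gb}\mu_{\gb}$, we get $\lambda\bb_n(G)+C_n\subseteq\lambda_0\bb_n(H)+C_n$. The lattice points of this set lie in $N_n$, and the theorem follows.
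\end{proof}

\subsection{Sharpness}
For Theorem \ref{t:monoid}(i), the generators $2\eb_{(1,\dots,d)}$ and $3\eb_{(1,\dots,d)}$ (with $c=1$) show that $\lambda$ cannot tend to zero. In Theorem \ref{t:Gordan} we are free to choose $H$, so one might hope that every $\lambda>0$ works. This is not the case.

\begin{proposition}
\label{p:sharp}
Let $c=d=2$. There is a finite set $G$ of nonnegative integer tensors with the following property. For every $p$ and infinitely many $n$, some lattice point of $\frac1{500}\bb_n+C_n$ is not a sum of lattice points of $C_n$ of width at most $p$.
\end{proposition}

\begin{proof}
Write $\hb_{uv}=\eb_{(u,v),1}$ and $\lb_{uv}=\eb_{(u,v),2}$. We speak of $h$-entries and $\ell$-entries accordingly. Let $G$ consist of
\[
\gb_1=2\lb_{78}+\sum_{i=1}^6(\lb_{i8}+50\hb_{7i}),\qquad\gb_2=\lb_{12}+50\hb_{12},\qquad\gb_3=\hb_{12}.
\]
In a translate of $\gb_1$, we call the images of $7$, of $8$ and of $1,\dots,6$ its \emph{center}, \emph{apex} and \emph{leaves}. The diagonal entries of $\bb_n$ vanish. Its other $\ell$-entries equal $9n/(n-1)$, and its other $h$-entries equal $351n/(n-1)$. So all entries of $\frac1{500}\bb_n$ lie in $[0,1]$ for $n\ge8$.

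For infinitely many $n$ there is a $6$-regular graph on $[n]$ of girth greater than $p$ \cite{ES}. Fix one, with $n$ large. Let $\ab$ have zero diagonal and all other $\ell$-entries equal to $1$. Let its $h$-entry at $(u,v)$, $u\ne v$, be $50n$ if $u,v$ are adjacent, $51$ if they are at distance two, and $1$ otherwise. Call a translate of $\gb_1$ \emph{regular} if its leaves are the neighbors of its center.

We first check that $\ab\in\frac1{500}\bb_n+C_n$. Let $\theta$ be the common off-diagonal $\ell$-entry of $\ab-\frac1{500}\bb_n$. From this tensor, subtract each distinct regular translate with coefficient $\theta/8$. The $\ell$-entries at pairs at distance at least three become zero, and the others lie in $[0,1]$. Remove the latter using translates of $\gb_2$. The remaining $h$-entries are at least $50n-1-50n/8-50$, $51-1-50$ and $0$ in the three cases. So the remainder is a nonnegative combination of translates of $\gb_3$.

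Suppose that $\ab=\sum_j\ab_j$, where the $\ab_j$ are lattice points of $C_n$ of width at most $p$. Write each $\ab_j$ as a nonnegative combination of translates of the generators. We estimate the contributions to the sum of all $\ell$-entries, which is $n(n-1)$.

Fix $j$ and $w\in[n]$. Let $A$ be the set of centers of the regular translates with apex $w$ that are used in $\ab_j$. Each has coefficient at most $1/2$, so together they contribute at most $4|A|$. Let $A'$ consist of $A$ and all its neighbors. For $u\in A'$, the $\ell$-entry of $\ab_j$ at $(u,w)$ is a positive integer, and hence equals $1$. In particular $|A'|\le p$, so $A'$ induces a forest. This forest has at least $6|A|-|A|$ edges, whence $|A'|\ge5|A|$. Summing over $j$ and $w$, we see that regular translates contribute at most $\frac45n(n-1)$.

Translates of $\gb_2$ at adjacent pairs contribute at most $6n$. Every remaining translate of $\gb_1$ or $\gb_2$ has sum of $\ell$-entries at most $8$, and it has an $h$-entry $50$ at a nonadjacent pair. The $h$-entries of $\ab$ at nonadjacent pairs sum to $n^2+O(n)$. So these translates contribute at most $\frac8{50}n^2+O(n)$. As $\frac45+\frac8{50}<1$, this is a contradiction for large $n$.
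\end{proof}

\section{Contingency tables and designs}
\label{s:applications}

\subsection{Hierarchical models}
Let $\Delta$ be a simplicial complex on $[r]$ whose faces have at most $d$ elements, where $1\le d\le r$. The \emph{$\Delta$-margins} of a table $\ub\in\RR^{[n]^r}$ are the marginals $\ub_S$ with $S\in\Delta$.

\begin{corollary}
\label{c:tables}
There is $\lambda=\lambda(r)$ such that the following hold for all $n\ge r$.
\begin{enumerate}
\item If a real table has integer $\Delta$-margins and all its entries are at least $\lambda n^{d-r}$, then some nonnegative integer table has the same $\Delta$-margins.
\item There is a nonnegative integer table $\wb$, all of whose $d$-way marginals are at most $\lambda$, with the following property. For any nonnegative integer tables $\ub,\vb$ with equal $\Delta$-margins, $\ub+\wb$ and $\vb+\wb$ are connected within their fiber by moves of norm at most $\lambda$.
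\end{enumerate}
\end{corollary}

\begin{proof}
Let $K$ be the lattice of integer tables with zero $\Delta$-margins. Define $\omega\colon\RR^n\to\RR^n$ by $\omega\eb_i=\eb_1$ for all $i$. For a table $\ub$ and $S\subseteq[r]$, let $\ub^{(S)}$ be obtained by applying $\mathrm{id}-\omega$ in the coordinates in $S$, and $\omega$ in the others. Then $\ub=\sum_S\ub^{(S)}$, and
\[
\ub^{(S)}=\sum_{y\in[n]^S}(\ub_S)_y\ \bigotimes_{s\in S}(\eb_{y_s}-\eb_1)\otimes\bigotimes_{s\notin S}\eb_1.
\]
The tensor products on the right have norm at most $2^r$, and they lie in $K$ if $S\notin\Delta$. For $\ub\in K$, the terms with $S\in\Delta$ vanish. So Theorem \ref{t:universal} applies with $X_n=[n]^r$, $|G|=1$ and $t=2^r$. This gives (ii).

For a table $\xb$ as in (i), the table $\zb=\sum_{S\in\Delta}\xb^{(S)}$ is integral and has the same $\Delta$-margins as $\xb$. Thus $\zb-\wb+\RR K$ contains the nonnegative vector $\xb-\wb'$. By Theorem \ref{t:universal}(i), $\zb+K$ contains a nonnegative vector.
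\end{proof}

For example, integer line sums of an $n\times n\times n$ table are realized by a nonnegative integer table as soon as they are realized by a real table with entries at least $\lambda/n$. In this sense, the universality found in \cite{DO1} is confined to a neighborhood of the boundary of the marginal cone whose size does not grow with $n$.

\subsection{Designs}
Let $k>d$. A \emph{$d$-$(n,k,\mu)$ design} is a multiset of $k$-subsets of $[n]$ that covers every $d$-subset exactly $\mu$ times. A \emph{trade} replaces some of these sets by others without changing the covering numbers. Let $J_n$ be the tensor with entry $1$ at every $d$-tuple of distinct elements of $[n]$, and $0$ elsewhere. Take $c=1$, $r=k$ and $G=\{J_k\}$. Up to the ordering of blocks, designs are the factorizations of $\mu J_n$. Graver and Jurkat \cite{GJ} and Wilson \cite{Wi} proved that for $n\ge k+d$, one has $\mu J_n\in L_n$ if and only if
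\begin{equation}
\label{e:div}
\binom{k-i}{d-i}\ \text{ divides }\ \mu\binom{n-i}{d-i}\quad\text{for }0\le i\le d.
\end{equation}

\begin{corollary}
\label{c:designs}
There is $\mu_0=\mu_0(k)$ such that the following hold for all $n\ge k+d$.
\begin{enumerate}
\item A $d$-$(n,k,\mu)$ design exists for every $\mu\ge\mu_0$ that satisfies \eqref{e:div}.
\item There is a $d$-$(n,k,\mu_0)$ design $\mathcal D$ such that, for any two $d$-$(n,k,\mu)$ designs $\mathcal D_1$ and $\mathcal D_2$ with any $\mu\ge1$, the designs $\mathcal D_1+\mathcal D$ and $\mathcal D_2+\mathcal D$ are connected by trades involving at most $\mu_0$ sets each.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\bb_n=\rho_nJ_n$ with $\rho_n=n^d\binom kd/\binom nd$, which is bounded by some $\rho=\rho(k)\ge1$. Let $\lambda$ and $\wb_n$ be as in Theorem \ref{t:monoid}. Choose an integer $\mu_0\ge2\lambda\rho$ that is divisible by all the numbers $\binom{k-i}{d-i}$. By Theorem \ref{t:monoid}(i), the tensors $\mu J_n$ in (i) and the tensor $\mu_0J_n-\varphi_n(\wb_n)$ lie in $(\lambda\bb_n+C_n)\cap L_n\subseteq M_n$. This proves (i), and it gives a design $\mathcal D$ of index $\mu_0$ containing $\wb_n$. Now (ii) follows from Theorem \ref{t:monoid}(ii).
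\end{proof}

Part (i) is known, by \cite{Wi} for bounded $n$ and by \cite{Ke1} for large $n$. The proof above avoids the nibble and all probabilistic estimates. It does not give index one, and the designs may have repeated blocks.

\section{Further open problems}
\label{s:problems}

The lattice points in Proposition \ref{p:sharp} have some entries of order $n$. This suggests that bounded points may behave better.

\begin{problem}
Let $0<\epsilon<\kappa$. Is there a $p$, depending only on $G$, $\epsilon$ and $\kappa$, such that every lattice point of $(\epsilon\bb_n+C_n)\cap(\kappa\bb_n-C_n)$ is a sum of lattice points of $C_n$ of width at most $p$?
\end{problem}

Theorem \ref{t:monoid} concerns generators and relations, and it is natural to look for an analogue for higher syzygies. For $\ab\in M_n$, let $\mathcal F_\lambda(\ab)$ be the simplicial complex whose faces are the finite sets of factorizations of $\ab$ with pairwise distances at most $\lambda$.

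\begin{problem}
Given $G$, $i\ge1$ and $\lambda$, are there $\lambda'\ge\lambda$ and $\lambda'$-packings $\wb_n$ such that adding $\wb_n$ induces the zero map
\[
H_i(\mathcal F_\lambda(\ab))\to H_i\big(\mathcal F_{\lambda'}(\ab+\varphi_n(\wb_n))\big)
\]
for all $n$ and all $\ab\in M_n$? Theorem \ref{t:monoid}(ii) is the corresponding statement for reduced homology in degree zero.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady, \emph{On optimal matchings}. Combinatorica \textbf{4} (1984), 259--264.

\bibitem{AH} I. Aliev and M. Henk, \emph{Feasibility of integer knapsacks}. SIAM J. Optim. \textbf{20} (2010), 2978--2993.

\bibitem{ADP} F. Almendra-Hern\'andez, J. A. De Loera and S. Petrovi\'c, \emph{Markov bases: a 25 year update}. arXiv:2306.06270.

\bibitem{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}. Discrete Appl. Math. \textbf{3} (1981), 1--8.

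\bibitem{BG} W. Bruns and J. Gubeladze, \emph{Polytopes, rings, and K-theory}. Springer, 2009.

\bibitem{CEFN} T. Church, J. S. Ellenberg, B. Farb and R. Nagpal, \emph{FI-modules over Noetherian rings}. Geom. Topol. \textbf{18} (2014), 2951--2984.

\bibitem{DP} M. Delcourt and L. Postle, \emph{Refined absorption: a new proof of the existence conjecture}. arXiv:2402.17855.

\bibitem{DO1} J. A. De Loera and S. Onn, \emph{All linear and integer programs are slim 3-way transportation programs}. SIAM J. Optim. \textbf{17} (2006), 806--821.

\bibitem{DO2} J. A. De Loera and S. Onn, \emph{Markov bases of three-way tables are arbitrarily complicated}. J. Symbolic Comput. \textbf{41} (2006), 173--181.

\bibitem{DS} P. Diaconis and B. Sturmfels, \emph{Algebraic algorithms for sampling from conditional distributions}. Ann. Statist. \textbf{26} (1998), 363--397.

\bibitem{ES} P. Erd\H{o}s and H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}. Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

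\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}. Mem. Amer. Math. Soc. \textbf{284} (2023).

\bibitem{GJ} J. E. Graver and W. B. Jurkat, \emph{The module structure of integral designs}. J. Combin. Theory Ser. A \textbf{15} (1973), 75--90.

\bibitem{HM} C. J. Hillar and A. Mart\'in del Campo, \emph{Finiteness theorems and algorithms for permutation invariant chains of Laurent lattice ideals}. J. Symbolic Comput. \textbf{50} (2013), 314--334.

\bibitem{KLR} T. Kahle, D. V. Le and T. R\"omer, \emph{Invariant chains in algebra and discrete geometry}. arXiv:2010.15163.

\bibitem{Ke1} P. Keevash, \emph{The existence of designs}. arXiv:1401.3665.

\bibitem{Ke2} P. Keevash, \emph{The existence of designs II}. arXiv:1802.05900.

\bibitem{Le} D. V. Le, \emph{On Minkowski--Weyl theorem and Gordan's lemma up to symmetry}. arXiv:2505.11786.

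\bibitem{LR21} D. V. Le and T. R\"omer, \emph{Theorems of Carath\'eodory, Minkowski--Weyl, and Gordan up to symmetry}. arXiv:2110.10657.

\bibitem{LR24} D. V. Le and T. R\"omer, \emph{Equivariant lattice bases}. arXiv:2309.07246.

\bibitem{LRV} D. V. Le, T. R\"omer and N. T. Vien, \emph{Duality of monoids up to symmetry}. arXiv:2606.17715.

\bibitem{Wi} R. M. Wilson, \emph{The necessary conditions for $t$-designs are sufficient for something}. Utilitas Math. \textbf{4} (1973), 207--215.

\bibitem{YB} R. Yoshida and D. Barnhill, \emph{Connecting tables with allowing negative cell counts}. arXiv:2205.07167.

\end{thebibliography}

\end{document}
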